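# A polynomial Logvinenko–Sereda inequality for multiband spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the spectrum of $f$ lie in $n$ intervals of length $b$, and let $E$ have density at least $\gamma$ in every interval of length $a$. Kovrijkine proved $\|f\|_{L^p(E)}\ge(\gamma/C)^{ab(C/\gamma)^n+n-1+1/p}\|f\|_p$. We replace the constant by $(\gamma/2n)^{Cn(1+ab)}$. The exponent of $\gamma$ has the optimal order, and we determine the asymptotically sharp coefficient $1/2\pi$ of the total bandwidth. The result holds in all dimensions and for bands of unequal lengths.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and call $\operatorname{supp}\hat f$ the *spectrum* of $f$. All boxes and cubes are axis-parallel. A measurable set $E\subset\mathbb R^d$ is *$(\gamma,a)$-thick* if $|E\cap Q|\ge\gamma|Q|$ for every box $Q$ with sides $a=(a_1,\dots,a_d)$.

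### Known results

Kovrijkine [K] quantified the theorem of Logvinenko and Sereda [LS]. For a spectrum in one box with sides $b=(b_1,\dots,b_d)$, he proved
$$\|f\|_{L^p(E)}\ge(\gamma/C^d)^{C(d+a\cdot b)}\|f\|_p .$$
For a spectrum in $n$ such boxes, placed arbitrarily, he proved
$$\|f\|_{L^p(E)}\ge\Big(\frac{\gamma}{C^d}\Big)^{(C^d/\gamma)^n\,a\cdot b\,+\,n-1+1/p}\|f\|_p. \tag{1}$$
For fixed $a\cdot b>0$, this constant is exponentially small in $\gamma^{-n}$, and so doubly exponentially small in $n$.

The one-box theorem has many extensions, for example [ES, BT]. To my knowledge, (1) has remained the best bound that is uniform in the positions of the boxes. Egidi and Veselić [EV] proved the same bound on tori and noted that it was unclear whether it is optimal.

### New results

**Theorem 1.** For every $d\ge1$ and $\varepsilon>0$ there is $C=C(d,\varepsilon)$ with the following property. Let $E\subset\mathbb R^d$ be $(\gamma,a)$-thick. Let each of $\Sigma_1,\dots,\Sigma_d\subset\mathbb R$ be a union of at most $n$ compact intervals, and put $L=\sum_j a_j|\Sigma_j|$. If $1\le p\le\infty$ and $f\in L^p(\mathbb R^d)$ has spectrum in $\Sigma_1\times\dots\times\Sigma_d$, then
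$$\|f\|_{L^p(E)}\ \ge\ \Big(\frac{\gamma}{Cn^{d+2}}\Big)^{(1+\varepsilon)\frac{L}{2\pi}+Cn}\|f\|_p .$$

For a union of $n$ boxes, take $\Sigma_j$ to be its projection on the $j$-th axis. Then $L\le n\,a\cdot b$, which gives the following replacement for (1).

**Corollary 2.** If the spectrum of $f$ lies in $n$ boxes with sides $b$, then
$$\|f\|_{L^p(E)}\ge\Big(\frac{\gamma}{2n}\Big)^{C_d\,n(1+a\cdot b)}\|f\|_p .$$

Thus the constant is polynomial in $\gamma$ for every $n$. For fixed $\gamma$ and $a\cdot b$ it is at least $e^{-O(n\log n)}$. A standard type of example shows how little room remains.

**Proposition 3.** Let $d=1$, $a=1$, $0<\gamma\le1$, $1\le p\le\infty$ and $b_1,\dots,b_n>0$. Put $m=\sum_k\lceil b_k/2\pi\rceil$. There are a $(\gamma,1)$-thick set $E$ and a Schwartz function $f\ne0$, with spectrum in $n$ intervals of lengths $b_1,\dots,b_n$, such that
$$\|f\|_{L^p(E)}\le(\pi\gamma)^{m-1+1/p}\|f\|_p .$$

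So the coefficient $1/2\pi$ in Theorem 1 cannot be lowered, and a term linear in $n$ is necessary. Moreover, the best constant $c$ for $n$ intervals of length $b$ on the line satisfies
$$\log\frac1c\ \asymp\ n(1+ab)\log\frac1\gamma\qquad\text{for } n\ge2,\ \gamma\le\frac1{2n},$$
with absolute implied constants.

**Limitations.** I do not know whether the power of $n$ in the base can be removed. For fixed $\gamma<1/\pi$, a factor $\log n$ separates the two bounds on $\log(1/c)$. In the narrow-band range $a\cdot b\le(\gamma/C^d)^n$, (1) is essentially the Turán–Nazarov inequality and is not improved here. For a single interval, [K] places the best coefficient of $ab$ between $1/4\pi$ and $(1+e)/2$. That case can also be studied through subharmonic majorants (see [Fy]), and I claim no priority for the value $1/2\pi$ when $n=d=1$.

### Method

The proof passes through the resolvent $(D-\xi)^{-1}f$, where $D=-i\,d/dx$ and $\xi$ is complex.

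1. If $f$ is small on $E$, then at some point of every unit cube the resolvent is small on a whole contour around the spectrum (§§3–4).
2. Those values of the resolvent control $f$ everywhere (§5).

The first step adapts Nazarov's idea [N] of removing frequencies one at a time by weak-type bounds for logarithmic derivatives; see also [Fr]. We remove an entire band at each step by means of Wronskians, as in H. Cartan's second main theorem. The second step uses a multiplier with prescribed zeros, in the spirit of Turán's lemma.

## 2. Notation

By scaling we assume $a_1=\dots=a_d=1$. Put
$$\Sigma=\Sigma_1\times\dots\times\Sigma_d,\qquad \Sigma^+=\Sigma+[-1,1]^d,\qquad M=n+\lceil L\rceil .$$
Then $|\Sigma^+|\le(2M)^d$. Fix $0<\delta\le1/4$ with $(1+\delta)/(1-2\delta)\le1+\varepsilon$. Constants depend only on $d$ and $\delta$. We write $D_j=-i\partial_j$, and $\mu(D)$ for the Fourier multiplier with symbol $\mu$.

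Fix $\phi\in C_c^\infty((-1,1)^d)$ with $\int\phi=1$. For a Schwartz function $g$ define the modulation-space norm
$$\|g\|_*=\sup_{\lambda\in\mathbb R^d}\|\phi(D-\lambda)g\|_\infty\le C\|g\|_\infty .$$
If $g$ has spectrum in $\Sigma$, then
$$g=\int_{\Sigma^+}\phi(D-\lambda)g\,d\lambda. \tag{2}$$
Consequently, for smooth $\mu$,
$$\|\mu(D)g\|_\infty\le C\|g\|_*\int_{\Sigma^+}\|\mu\|_{C^{d+1}(\lambda+[-2,2]^d)}\,d\lambda. \tag{3}$$
Indeed, when $\mu(D)$ acts on $\phi(D-\lambda)g$, we may multiply $\mu$ by a smooth cutoff to $\lambda+[-2,2]^d$. The resulting kernel is bounded by $C(1+|x|)^{-d-1}$ times the indicated norm of $\mu$.

Trigonometric polynomials have integer frequencies. Write $\ell(y)=Dy/y$. We use the following classical bound [N, Lemma 1.2]: for an algebraic polynomial $\Pi\ne0$ and $s>0$,
$$\big|\{x\in[-\pi,\pi]:|\Pi'(e^{ix})/\Pi(e^{ix})|>s\}\big|\le C\deg\Pi/s .$$
It gives an absolute constant $C_0\ge1$ such that, for every trigonometric polynomial $T\not\equiv0$ with frequencies in $[\nu-\rho,\nu+\rho]$,
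$$\big|\{x\in[-\pi,\pi]:|\ell(T)-\nu|>t\rho\}\big|\le C_0/t\qquad(t>0). \tag{4}$$
To see this, write $T=e^{i\alpha x}\Pi(e^{ix})$ with $|\alpha-\nu|\le\rho$ and $\deg\Pi\le2\rho$. For $t\ge2$ take $s=t\rho/2$; for $t<2$ the bound is trivial.

## 3. A Wronskian inequality

The point of the next lemma is that its exponent counts bands, not frequencies.

**Lemma 4.** Let $u=H_1+\dots+H_n$, where $H_k$ is a trigonometric polynomial with frequencies in $[\lambda_k-N,\lambda_k+N]$ and $N\ge1$. Let $0<\eta<1$ and $t=3C_0n/\eta$. Suppose $\xi\in\mathbb C$ satisfies $\rho_k:=|\xi-\lambda_k|\ge4tnN$ for all $k$. Then
$$|u|\le(8t)^n|(D-\xi)u|$$
on $[-\pi,\pi]$, outside a set of measure at most $\eta$.

*Proof.* Assume $u\not\equiv0$. Expand $u$ in a basis chosen among the $H_k$, absorb the coefficients, and drop zero terms. We may then assume that $u=H_1+\dots+H_r$, with $r\le n$ linearly independent summands. Order them so that $\rho_1\ge\dots\ge\rho_r$.

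Put $F_k=(D-\xi)H_k$ and $f=(D-\xi)u=\sum F_k$. Since $\xi$ is not a frequency of any $H_k$, the $F_k$ are independent.

Let $W(y_1,\dots,y_m)=\det(D^{j-1}y_k)_{j,k\le m}$. For independent analytic functions $y_k$ this is not identically zero, and
$$\mathcal L[y_1,\dots,y_m]\,y=\frac{W(y_1,\dots,y_m,y)}{W(y_1,\dots,y_m)}$$
is the unique monic operator of order $m$ in $D$ that annihilates them. By uniqueness,
$$\mathcal L[y_1,\dots,y_{m+1}]=\Big(D-\ell\big(\mathcal L[y_1,\dots,y_m]y_{m+1}\big)\Big)\mathcal L[y_1,\dots,y_m]. \tag{5}$$
With $U_0=V_0=1$, define
$$U_m=W(H_1,\dots,H_m),\quad V_m=W(F_1,\dots,F_m),\quad G_m=W(F_1,\dots,F_m,f),$$
$$u_m=\mathcal L[H_1,\dots,H_m]u,\qquad f_m=\mathcal L[F_1,\dots,F_m]f=G_m/V_m .$$
Then $u_0=u$, $u_r=0$, $f_0=f$, and $G_m\not\equiv0$ for $m<r$.

**Two identities.** Let $e_\xi(x)=e^{i\xi x}$. Row operations give $W(e_\xi,H_1,\dots,H_m)=e_\xi V_m$. Uniqueness gives
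$$\mathcal L[H_1,\dots,H_m,e_\xi]=\mathcal L[F_1,\dots,F_m](D-\xi).$$
Hence (5) yields, for $0\le m<r$,
$$\begin{aligned}
u_{m+1}&=\big(D-\ell(U_{m+1})+\ell(U_m)\big)u_m,\\
f_m&=\big(D-\xi-\ell(V_m)+\ell(U_m)\big)u_m,\\
f_{m+1}&=\big(D-\ell(V_{m+1})+\ell(V_m)\big)f_m .
\end{aligned}$$
Subtract the first line from the second, and insert $f_m=G_m/V_m$ in the third:
$$f_m-u_{m+1}=\big(\ell(U_{m+1})-\ell(V_m)-\xi\big)u_m,\qquad f_{m+1}=\big(\ell(G_m)-\ell(V_{m+1})\big)f_m. \tag{6}$$

**Estimates.** Let $s_m=\lambda_1+\dots+\lambda_m$. The frequencies of $U_m$ and $V_m$ lie within $nN$ of $s_m$. Also
$$G_m=\sum_{k>m}W(F_1,\dots,F_m,F_k),$$
and $|\lambda_k-\lambda_{m+1}|\le2\rho_{m+1}$ for $k>m$. So the frequencies of $G_m$ lie within $2\rho_{m+1}+nN\le3\rho_{m+1}$ of $s_{m+1}$.

Apply (4) to $U_1,\dots,U_r$, $V_1,\dots,V_r$ and $G_0,\dots,G_{r-1}$. Outside a set of measure at most $3nC_0/t=\eta$ we have, for all $m<r$,
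$$|\ell(U_{m+1})-\ell(V_m)-\xi|\ge\rho_{m+1}-2tnN\ge\tfrac12\rho_{m+1},\qquad |\ell(G_m)-\ell(V_{m+1})|\le4t\rho_{m+1}.$$
There (6) gives
$$|u_m|\le\frac{2}{\rho_{m+1}}\big(|f_m|+|u_{m+1}|\big),\qquad |f_m|\le(4t)^m\rho_1\cdots\rho_m|f| .$$
Since $u_r=0$,
$$|u|\le\sum_{m<r}\frac{2^{m+1}|f_m|}{\rho_1\cdots\rho_{m+1}}\le\sum_{m<r}\frac{2(8t)^m}{\rho_{m+1}}|f|\le(8t)^n|f|.\qquad\blacksquare$$

## 4. From a thick set to the resolvent

**Lemma 5.** There is an absolute constant $C_1\ge1$ with the following property. Let $S\subset\mathbb R$ be a union of at most $n$ compact intervals. Let $K\ge n+|S|$, $0<\eta<1$ and $\operatorname{dist}(\xi,S)\ge C_1n^2K/\eta$. Let $f$ be a Schwartz function with spectrum in $S$ and $\|f\|_\infty\le1$, and put $u=(D-\xi)^{-1}f$. Then $\|u\|_\infty\le1$. Moreover, on every unit interval, outside a subset of measure at most $\eta$,
$$|u|\le(C_1n/\eta)^n\big(|f|+e^{-K}\big).$$

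*Proof.* By translation, consider $I=[-\frac12,\frac12]$. The set $S+[-1,1]$ has at most $n$ components, of total length at most $2K$. Splitting the one-dimensional formula (2) over these components gives $f=\sum F_k$ with $\sum\|F_k\|_\infty\le CK$. The spectrum of $F_k$ lies in $S\cap[\lambda_k-3K,\lambda_k+3K]$, where $\lambda_k$ is an integer within distance $2$ of $S$.

Put $u_k=(D-\xi)^{-1}F_k$ and $\rho_k=|\xi-\lambda_k|\ge C_1n^2K/\eta-2$. Bernstein's inequality gives $(\rho_k-3K)\|u_k\|_\infty\le\|F_k\|_\infty$. For large $C_1$ it follows that
$$\sum_k\rho_k\|u_k\|_\infty\le CK, \tag{7}$$
and in particular $\|u\|_\infty\le1$.

The function $v_k=e^{-i\lambda_kx}u_k$ is entire and satisfies $|v_k(z)|\le e^{3K|z|}\|u_k\|_\infty$. Since $|\arcsin z|\le\pi/2$ in the unit disc,
$$v_k(\arcsin z)=\sum_{j\ge0}c_{kj}z^j,\qquad |c_{kj}|\le e^{5K}\|u_k\|_\infty .$$
Define the trigonometric polynomials
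$$H_k=e^{i\lambda_kx}\sum_{j\le N}c_{kj}\sin^jx,\qquad H=\sum_kH_k .$$
On $I$ we have $|\sin x|\le\frac12$, so
$$|u_k-H_k|+|(D-\lambda_k)(u_k-H_k)|\le e^{5K}\|u_k\|_\infty\sum_{j>N}(1+2j)2^{-j}\le Ce^{5K-N/2}\|u_k\|_\infty .$$
Take $N=\lceil C_2K\rceil$, with $C_2$ a large absolute constant independent of $C_1$. By (7),
$$|u-H|+|f-(D-\xi)H|\le CKe^{5K-N/2}\le e^{-K}\quad\text{on }I .$$
If $C_1$ is large, then $\rho_k\ge12C_0n^2N/\eta$, so Lemma 4 applies to $H$. Outside a set of measure at most $\eta$ we obtain
$$|u|\le e^{-K}+(24C_0n/\eta)^n\big(|f|+e^{-K}\big).\qquad\blacksquare$$

We return to $\mathbb R^d$. For a Schwartz function $f$ with spectrum in $\Sigma$, set
$$R(\xi,x)=(D_1-\xi_1)^{-1}\cdots(D_d-\xi_d)^{-1}f(x).$$
This is holomorphic in $\xi\in\prod_j(\mathbb C\setminus\Sigma_j)$. Also set
$$\Omega_B=\{\xi\in\mathbb C^d:2B\le\operatorname{dist}(\xi_j,\Sigma_j)\le3B\text{ for all }j\},\qquad \Lambda=n^{d+2}/\gamma .$$

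**Proposition 6.** There is $C_3\ge1$ with the following property. Suppose $\|f\|_\infty\le1$, and $|f|\le e^{-K}$ on $E$ for some $K\ge M$. Put $B=C_3\Lambda K$. Then there is a set $X\subset E$ that meets every closed unit cube and satisfies
$$\sup_{\Omega_B\times X}|R|\le\big((C_3\Lambda)^{dn}e^{-K}\big)^{1-\delta}.$$

*Proof.* Put
$$\eta=\frac{\delta\gamma}{2d(24n)^d},\qquad A=(C_1n/\eta)^n,\qquad \beta=(d+1)A^de^{-K}.$$
Choose $C_3$ so that $B\ge C_1n^2K/\eta$ and $\beta\le(C_3\Lambda)^{dn}e^{-K}$. Let
$$\mathcal U=\{\xi:B<\operatorname{dist}(\xi_j,\Sigma_j)<4B\text{ for all }j\}.$$
Each factor of $\mathcal U$ has area at most $8B(|\Sigma_j|+8nB)\le72nB^2$. Hence $|\mathcal U|\le(24n)^d(\pi B^2)^d$.

Fix $\xi\in\mathcal U$ and a unit cube $Q$. Put $R_0=f$ and $R_j=(D_j-\xi_j)^{-1}R_{j-1}$. On each line parallel to the $j$-th axis, $R_{j-1}$ is a Schwartz function with spectrum in $\Sigma_j$. By Lemma 5 and induction, $\|R_j\|_\infty\le1$. By Lemma 5 and Fubini's theorem,
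$$|R_j|\le A\big(|R_{j-1}|+e^{-K}\big)$$
on $Q$, outside a set of measure at most $\eta$. Thus $|R(\xi,\cdot)|\le1$ everywhere, and $|R(\xi,\cdot)|\le\beta$ on $E\cap Q$ outside a set of measure at most $d\eta$.

Let $\mathcal U_x=\{\xi\in\mathcal U:|R(\xi,x)|>\beta\}$ and
$$X=\{x\in E:|\mathcal U_x|\le\delta(\pi B^2)^d\}.$$
By Fubini's theorem again,
$$\int_{E\cap Q}|\mathcal U_x|\,dx\le d\eta\,|\mathcal U|\le\tfrac\gamma2\,\delta(\pi B^2)^d .$$
So $|(E\setminus X)\cap Q|\le\gamma/2$, and $X$ meets $Q$.

Let $x\in X$ and $\xi\in\Omega_B$. We may assume $\beta<1$, since otherwise the bound $|R|\le1$ suffices. The open polydisc of radius $B$ about $\xi$ lies in $\mathcal U$. On it $\log|R(\cdot,x)|$ is nonpositive, and it is at most $\log\beta$ on a proportion at least $1-\delta$ of the volume. The sub-mean value inequality gives $|R(\xi,x)|\le\beta^{1-\delta}$. $\blacksquare$

## 5. From the resolvent back to the function

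In this section $X$ is any set that meets every closed unit cube. Put
$$P=1+\delta,\qquad h=2\pi/P,\qquad Q_P=[-P/2,P/2]^d,\qquad\chi(t)=\prod_j\cos^2(\pi t_j/P).$$
For $\zeta\in h\mathbb Z^d$ define
$$S_\zeta g(x)=\int_{Q_P}g(x+t)\chi(t)e^{-i\zeta\cdot t}\,dt .$$
Direct integration shows that
$$S_\zeta=\prod_j\theta(D_j-\zeta_j),\qquad\theta(s)=\frac{h^2\sin(Ps/2)}{s(h^2-s^2)}. \tag{8}$$

**Lemma 7.** There are constants $w$ and $C$ such that every Schwartz function $g$ with spectrum in $\Sigma$ satisfies
$$\|g\|_*\le C\sup\big\{|S_\zeta g(x)|:\ x\in X,\ \zeta\in h\mathbb Z^d,\ \operatorname{dist}(\zeta_j,\Sigma_j)\le w\text{ for all }j\big\}.$$

*Proof.* Let $\sigma<\infty$ be the supremum of $|S_\zeta g(x)|$ over $x\in X$ and all $\zeta\in h\mathbb Z^d$. We first show that $\|g\|_*\le C\sigma$.

Let $\psi$ be smooth and supported in a cube of side $\delta/2$. Choose $x\in X$ in the concentric unit cube. Then $\psi(x+t)$ is supported in $|t|_\infty\le\frac12+\frac\delta4$, where $\chi$ is bounded below. Expanding $\psi(x+t)/\chi(t)$ in a Fourier series on $Q_P$ gives
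$$\psi(x+t)=\chi(t)\sum_{\zeta'\in h\mathbb Z^d}c_{\zeta'}e^{-i\zeta'\cdot t},\qquad\sum|c_{\zeta'}|\le C\|\psi\|_{C^{d+1}} .$$
Therefore, for every $\zeta\in h\mathbb Z^d$,
$$\Big|\int g(z)\psi(z)e^{-i\zeta\cdot z}dz\Big|=\Big|\sum_{\zeta'} c_{\zeta'}S_{\zeta+\zeta'}g(x)\Big|\le C\|\psi\|_{C^{d+1}}\,\sigma. \tag{9}$$

Given $\lambda\in\mathbb R^d$, write $\lambda=\zeta+\lambda'$ with $\zeta\in h\mathbb Z^d$ and $|\lambda'|_\infty\le h$. With $\check\phi$ the inverse Fourier transform of $\phi$,
$$|\phi(D-\lambda)g(y)|=\Big|\int g(z)\,\big[\check\phi(y-z)e^{-i\lambda'\cdot z}\big]\,e^{-i\zeta\cdot z}dz\Big| .$$
Split the bracket by a partition of unity made of lattice translates of one bump supported in a cube of side $\delta/2$. Since $\check\phi$ is a Schwartz function, the sum of the $C^{d+1}$ norms of the pieces is bounded uniformly in $y$ and $\lambda'$. So (9) gives $\|g\|_*\le C\sigma$.

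By (8), $\theta$ and each of its derivatives are $O((1+|s|)^{-3})$ on $\mathbb R$. If $\operatorname{dist}(\zeta_j,\Sigma_j)>w\ge2$ for some $j$, then (3) gives
$$\|S_\zeta g\|_\infty\le Cw^{-2}\|g\|_*\le C'w^{-2}\sigma .$$
For large $w$ this is at most $\sigma/2$. Omitting these $\zeta$ therefore does not change the supremum $\sigma$. $\blacksquare$

**Proposition 8.** There is a constant $C_4$ with the following property. Put $q=(1+\delta)L/2\pi+C_4n$. For every $B\ge M$ and every Schwartz function $f$ with spectrum in $\Sigma$,
$$\|f\|_\infty\le C^M(B/M)^q\sup_{\Omega_B\times X}|R| .$$

*Proof.* We apply Lemma 7 to a reweighted function $g$, chosen so that the relevant values $S_\zeta g(x)$ are contour integrals of $R$. Let
$$Z_j=\{z\in h\mathbb Z:\operatorname{dist}(z,\Sigma_j)\le w+h\},\qquad q_j=\#Z_j .$$
Then $q_j\le(|\Sigma_j|+2n(w+h))/h+n$, so $\sum q_j\le q$ for a suitable $C_4$. Define
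$$\Psi_j(s)=\sin(Ps/2)\prod_{z\in Z_j}\frac{s-z+4iB}{s-z},\qquad\Psi(\xi)=\prod_j\Psi_j(\xi_j).$$
The sine has simple zeros exactly on $h\mathbb Z$. Hence $\Psi_j$ is entire and has no zero on $\Sigma_j$. So $g=\Psi(D)^{-1}f$ is a Schwartz function with spectrum in $\Sigma$.

**Bounding $g$ by $R$.** Let $\zeta$ be as in Lemma 7. Then $\zeta_j$ and $\zeta_j\pm h$ belong to $Z_j$. By (8),
$$\mu_j(s):=\frac{\theta(s-\zeta_j)}{\Psi_j(s)}=\pm h^2\,\frac{\prod_{z\in Z_j\setminus\{\zeta_j,\zeta_j\pm h\}}(s-z)}{\prod_{z\in Z_j}(s-z+4iB)} .$$
For $\operatorname{Im}s\ge-2B$ and real $z$ we have $|s-z+4iB|\ge\max(|s-z|,2B)$. In that half-plane $\mu_j$ is therefore holomorphic, with $|\mu_j|\le h^2(2B)^{-3}$.

Let $\Gamma_j$ be the positively oriented boundary of $(\Sigma_j+[-2B,2B])+i[-2B,2B]$. Its length is at most $2|\Sigma_j|+16nB\le18nB$, and $\Gamma_1\times\dots\times\Gamma_d\subset\Omega_B$. Cauchy's formula gives
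$$S_\zeta g(x)=\prod_j\mu_j(D_j)f(x)=\frac1{(-2\pi i)^d}\int_{\Gamma_1\times\dots\times\Gamma_d}\prod_j\mu_j(\xi_j)\,R(\xi,x)\,d\xi .$$
Since $B\ge n$, Lemma 7 yields
$$\|g\|_*\le C\sup_{\Omega_B\times X}|R|. \tag{10}$$

**Bounding $f$ by $g$.** Let $|\operatorname{Im}s|=1$. Then $|\sin(Ps/2)|\le2$. Since $h>4$, the $k$-th nearest point of $Z_j$ is at distance at least $\max(1,(k-1)h/2)\ge k$ from $s$. Hence
$$|\Psi_j(s)|\le2\prod_{k=1}^{q_j}\Big(1+\frac{4B}k\Big)\le2\Big(\frac{4B}M\Big)^{q_j}\prod_{k=1}^{q_j}\Big(1+\frac Mk\Big)\le2^{M+1}\Big(\frac{8B}M\Big)^{q_j}.$$
The last step uses $\prod_{k\le q_j}(1+M/k)=\binom{M+q_j}{q_j}\le2^{M+q_j}$.

The function $\Psi_j$ is bounded in the strip $|\operatorname{Im}s|\le1$, so the same estimate holds throughout the strip. By Cauchy's estimates it holds on $\mathbb R$, up to a constant, for the derivatives of order at most $d+1$. Now (3) gives
$$\|f\|_\infty=\|\Psi(D)g\|_\infty\le C(2M)^d\,2^{dM}(8B/M)^q\|g\|_* .$$
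Combine this with (10) and $q\le CM$. $\blacksquare$

## 6. Proof of Theorem 1

**Step 1: the supremum norm.** We claim that every Schwartz function $f$ with spectrum in $\Sigma$ satisfies
$$\|f\|_\infty\le(C\Lambda)^{(1+\varepsilon)L/2\pi+Cn}\sup_E|f|. \tag{11}$$
Normalize $\|f\|_\infty=1$, and suppose $|f|\le e^{-K}$ on $E$ with $K\ge M$. Propositions 6 and 8 give
$$1\le C^M(C_3\Lambda K/M)^q(C_3\Lambda)^{dn}e^{-(1-\delta)K}.$$
Since $q\le CM$, we have $q\log(K/M)\le\delta K+C'M$. Taking logarithms,
$$(1-2\delta)K\le CM+(q+dn)\log\Lambda .$$
This inequality also holds when $K<M$. The choice of $\delta$ and the bound $M\le L+2n$ now give (11).

**Step 2: all $p$.** Let $f\in L^p$ have spectrum in $\Sigma$. Then $f$ is smooth, and it is bounded together with each of its derivatives. Tile $\mathbb R^d$ by half-open unit cubes $Q$. In each tile, keep the points $x\in E\cap Q$ at which
$$|f(x)|\le(2^{d+1}/\gamma)^{1/p}\|f\|_{L^p(E\cap Q)},$$
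and call the resulting set $E'$. By Chebyshev's inequality, each tile loses measure at most $\gamma2^{-d-1}$; for $p=\infty$ it loses a null set. Every unit cube meets at most $2^d$ tiles, so $E'$ is thick with density $\gamma/2$.

Fix a Schwartz function $\varphi$ with $\varphi(0)=1$ and spectrum in $[-1,1]^d$. Put $\omega(z)=\sup_{|t|_\infty\le1}|\varphi(z+t)|$. Then $\|\omega\|_p\le C$ uniformly in $p$.

For each $y$, the function $f\varphi(\cdot-y)$ is a Schwartz function with spectrum in $\Sigma^+$. Apply (11) to it, with $E'$, $\gamma/2$ and $L+2dn$ in place of $E$, $\gamma$ and $L$. After enlarging $C$ to absorb these changes and the factor $(2^{d+1}/\gamma)^{1/p}$, we get
$$|f(y)|\le(C\Lambda)^{(1+\varepsilon)L/2\pi+Cn}\,\|f\,\omega(\cdot-y)\|_{L^p(E)}. \tag{12}$$
Taking the $L^p$ norm in $y$ proves Theorem 1. $\blacksquare$

**Remark (tori).** The proof of (12) works for every bounded $f$ with spectrum in $\Sigma$. If $f$ and $E$ are periodic under a common lattice, take the $L^p$ norm of (12) over one period cell. This gives Theorem 1 and Corollary 2 on tori, with constants independent of the periods; compare [EV].

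## 7. Proof of Proposition 3

Let $E=\mathbb Z+[-\gamma/2,\gamma/2]$. With $\varphi$ as above and $\tau>0$, put
$$T(x)=(1-e^{2\pi ix})^{m-1},\qquad f_\tau(x)=T(x)\varphi(\tau x).$$
Divide the frequencies $0,2\pi,\dots,2\pi(m-1)$ into consecutive groups of sizes $\lceil b_k/2\pi\rceil$. The $k$-th group has diameter less than $b_k$. For small $\tau$, the spectrum of $f_\tau$ therefore lies in $n$ intervals of lengths $b_1,\dots,b_n$.

We have $|T|\le(\pi\gamma)^{m-1}$ on $E$, and $|T|\ge1$ on $[\frac16,\frac56]$. For $p<\infty$, periodicity gives
$$\lim_{\tau\to0}\frac{\|f_\tau\|_{L^p(E)}}{\|f_\tau\|_p}=\frac{\|T\|_{L^p(E\cap[0,1])}}{\|T\|_{L^p[0,1]}}\le(\pi\gamma)^{m-1}\Big(\frac{3\gamma}2\Big)^{1/p}<(\pi\gamma)^{m-1+1/p}.$$
For $p=\infty$ the limit is at most $(\pi\gamma/2)^{m-1}$, which suffices when $m\ge2$. The case $p=\infty$, $m=1$ is trivial. $\blacksquare$
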